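\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\d{\operatorname{d}}
\def\ddiv{\operatorname{div}}
\def\ad{\operatorname{ad}}
\def\at{\operatorname{at}}
\def\tr{\operatorname{tr}}
\def\rk{\operatorname{rk}}
\def\Aut{\operatorname{Aut}}
\def\End{\operatorname{End}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\PP{\mathbb P}
\def\CC{\mathbb C}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Isotropy algebras and Bondal's conjecture]
{Modular vector fields, isotropy algebras and Bondal's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bondal conjectured that the locus where a Poisson structure on a Fano
manifold of dimension $n>2k$ has rank at most $2k$ is of dimension at least
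$2k+1$. We prove this on complex projective space, for all $n$ and $k$, under
a pointwise condition on the isotropy Lie algebras. The condition holds, for
instance, when their Cartan subalgebras act semisimply. It is not needed for
the three highest degeneracy loci, and a weaker condition gives the bound $2k$.
We then show that the statement is false in every positive characteristic:
for each $k$, some projective space carries a Poisson structure whose rank
exceeds $2k$ at every point.
\end{abstract}

\maketitle

\section*{Introduction}

Given a Poisson bracket and a volume element, one can associate to each
function the divergence of its hamiltonian vector field.
Kosmann-Schwarzbach and Monterde \cite{KSM} showed that, for an odd bracket,
this operation generates the bracket. They contrasted this with the even case,
where it yields the modular vector field \cite{We} \cite{BZ}. A Fano manifold
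$X$ has no holomorphic volume element, so its modular vector fields exist only
locally, and the cocycle by which they fail to agree comes from an ample
class. The main problem about the effect of this positivity on the Poisson
structure $\pi$ concerns the {\it degeneracy loci},
$$
D_{2k}=\{x\in X \mid \rk \pi_x\le 2k\} \ .
$$

\noindent{\it Conjecture} (Bondal \cite{Bo}). {\it If $X$ is a complex Fano
manifold of dimension $n$ and $0\le 2k<n$, then $\dim D_{2k}\ge 2k+1$.}

\medskip

For an arbitrary bivector, the expected codimension of $D_{2k}$ is
$\binom{n-2k}{2}$, so most of these loci would be expected to be empty.
Polishchuk \cite{Po} proved the conjecture for the first locus on which the
rank drops (see also \cite{Be}). The submaximal locus was treated by Gualtieri
and Pym \cite{GP} for even $n$, and by Druel, Pereira, Pym and Touzet
\cite{DPPT} for odd $n$. These results cover the range $n-2k\le 5$. See also
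Aza \cite{Az} on pairs of consecutive loci.

We study the conjecture for all values of $k$ by means of the
{\it isotropy algebras}, $\g_x=\ker\pi_x^\sharp\subset T^*_xX$, mainly in the
case of projective space, which was the subject of \cite{Bo}. We call a Lie
algebra $\g$ {\it tame} if it acts with trace zero on some nonzero
characteristic ideal, or if its derivations act nilpotently on $\g/[\g,\g]$.
Unimodular algebras, algebras with a nonzero center, and algebras whose Cartan
subalgebras act semisimply are all tame. Our results are the following.
\begin{itemize}
\item On $\PP^n$, the conjecture holds for all $k$ if the isotropy algebras
are tame. It suffices that, for each $r\geq 1$, the points of rank $2r$ where
they are not tame form a set of dimension at most $2r+1$
(Theorem \ref{main}).
\item On $\PP^n$, it holds with no hypothesis if $n-2k\le 6$
(Theorem \ref{three}).
\item The bound $\dim D_{2k}\ge 2k$ holds on $\PP^n$ for a larger class of
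isotropy algebras, which includes the simplest ones that are not tame
(Theorem \ref{cubic}).
\item In every positive characteristic and for every $k$, there is a Poisson
structure on a projective space for which $D_{2k}$ is empty
(Theorem \ref{charp}).
\end{itemize}
We do not prove the conjecture in full, even for $\PP^n$. The cases that
remain are described in Section \ref{concl}.

The method of passing to singular loci of Poisson subvarieties and applying
Bott's vanishing theorem \cite{Bt} to the anticanonical bundle comes from
\cite{Po} and \cite{GP}. It applies where the modular vector field is tangent
to the symplectic leaves. Where it is not, we apply Bott's theorem to ideals
of the isotropy algebras instead. On $\PP^n$ the duals of these ideals are
quotients of the tangent bundle, and are therefore ample. Our other tool,
Proposition \ref{hodge}, is a variant of the Hodge-theoretic obstruction of
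\cite[Section 4.2]{DPPT}.

\smallskip

In Section \ref{1}, we relate the modular vector fields to the isotropy
algebras, and we show that a failure of the conjecture gives a subvariety
along which these algebras are all isomorphic. In Section \ref{2}, we
establish two vanishing results on such a subvariety. Section \ref{3} contains
the lower bounds, and Section \ref{4} the counterexamples in positive
characteristic.

\smallskip

In Sections \ref{1} to \ref{3}, the ground field is $\CC$ and $(X,\pi)$ is a
Fano Poisson manifold of dimension $n$. The empty set has dimension $-1$. We
denote by $\at(E)\in H^1(\Omega^1\otimes\End E)$ the Atiyah class \cite{At} of
a vector bundle $E$, normalized so that its trace is $c_1(E)$, and by $\ell$
the class $c_1(K_X^{-1})\in H^1(\Omega^1)$ or any of its pull-backs. An ideal
of a Lie algebra is {\it characteristic} if it is stable under all
automorphisms.

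\section{Modular vector fields and isotropy algebras}\label{1}

\subsection{The modular character}
We write $X_f=\pi^\sharp(\d f)=\{f,\,.\,\}$. The {\it modular vector field} of
a local holomorphic volume element $\mu$ is $v_\mu : f\mapsto\ddiv_\mu X_f$. It
preserves $\pi$. For an invertible function $u$, the rule
$\ddiv_{u\mu}Y=\ddiv_\mu Y+Y(\log u)$ gives
\begin{equation}\label{change}
v_{u\mu}=v_\mu-\pi^\sharp(\d\log u) \ .
\end{equation}
(Compare \cite[Section 1.4]{KSM}.)

The Koszul bracket of $1$-forms is the Lie bracket determined by
\begin{equation}\label{koszul}
[\d f,\d h]=\d\{f,h\} \ ,\qquad
[\alpha,f\beta]=f[\alpha,\beta]+(\pi^\sharp\alpha)(f)\,\beta \ .
\end{equation}
It induces a Lie algebra structure on each $\g_x=\ker\pi_x^\sharp$. The
{\it modular character} of a Lie algebra is $\chi(\xi)=\tr\ad\xi$, and the
algebra is {\it unimodular} if $\chi=0$. The following fact is well known.

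\begin{lemma}\label{character}
For $\xi\in\g_x$, we have $\xi(v_\mu)=\chi(\xi)$. Thus $v_\mu$ is tangent at
$x$ to the symplectic leaf if and only if $\g_x$ is unimodular.
\end{lemma}

\noindent{\it Proof.}
Write $\xi=\d_xf$. Since $X_f$ vanishes at $x$, its divergence at $x$ is the
trace of the endomorphism $\d_xh\mapsto\d_x\{f,h\}$ of $T^*_xX$. This
endomorphism restricts to $\ad\xi$ on $\g_x$. On $T_x^*X/\g_x$ it preserves the
nondegenerate form induced by $\pi_x$, so its trace there is zero. \qed

\subsection{Minimal subvarieties}\label{minimal}
We call a subset of $X$ {\it invariant} if it is stable under the local flows
of all locally defined Poisson vector fields. The closed invariant
subvarieties are the strong Poisson subvarieties of \cite{GP}. An invariant
set is a union of symplectic leaves. The closure of an invariant constructible
set is invariant, and so are the irreducible components and the singular locus
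of this closure.

Fix $k$ with $0\le 2k<n$, and assume, until the end of Section \ref{2}, that
\begin{equation}\label{fail}
\dim D_{2k}\le 2k \ .
\end{equation}
Among the irreducible, closed, invariant subvarieties of dimension greater
than $2k$, of which $X$ is one, we choose a minimal one, $Z$. We set
$$
U=Z\setminus D_{2k} \ ,
$$
which is a dense open subset of $Z$, by \eqref{fail}.

\begin{proposition}\label{homog}
The variety $U$ is smooth, $\pi$ has constant rank $2r\ge 2k+2$ along $U$, and
the algebras $\g_x$, for $x\in U$, are all isomorphic to one Lie algebra $\g$.
\end{proposition}

\noindent{\it Proof.}
Let $A\subset U$ be nonempty, invariant and constructible. It contains a leaf
of dimension at least $2k+2$, so some component of its closure has dimension
greater than $2k$. By minimality, $A$ is dense in $Z$. The same would apply to
$U\setminus A$ if it were nonempty. Since two dense constructible sets meet,
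$A=U$.

We apply this to the smooth locus of $U$, then to a nonempty level set of the
rank, and finally to the set of points $x$ such that $\g_x$ is isomorphic to a
given $\g_{x_0}$. The last set is constructible because it is locally the
inverse image, under the map given by the structure constants, of an orbit of
the general linear group. \qed

\medskip

Thus $U$ is a Poisson submanifold to which every $v_\mu$ is tangent. We denote
by $F\subset T_U$ the tangent bundle of its symplectic foliation, by
$N=T_U/F$ the normal bundle, and by $q=\dim U-2r$ the rank of $N$. There is an
exact sequence of vector bundles,
\begin{equation}\label{seq}
0\to\mathcal K\to\Omega^1_X|_U\xrightarrow{\ \pi^\sharp\ }F\to0 \ ,
\end{equation}
where $\mathcal K$ is the bundle of isotropy algebras. The isomorphisms
$\g\to\g_x$ form an algebraic principal $\Aut(\g)$-bundle, $P\to U$. Hence
each quotient $\mathfrak m=\mathfrak a/\mathfrak b$ of characteristic ideals
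$\mathfrak b\subset\mathfrak a$ of $\g$ defines a subquotient bundle,
$\mathcal K(\mathfrak m)$, of $\mathcal K$.

The restriction of covectors to $U$ is a surjective morphism of Lie algebras
from $\g_x$ to the isotropy algebra $N_x^*$ of $U$. The latter is abelian,
since the rank of $\pi$ is constant on $U$. We therefore have a surjection,
\begin{equation}\label{surj}
\mathcal K(\g/[\g,\g])\to N^* \ .
\end{equation}

Finally, $\dim(Z\setminus U)\le 2r-2$. So the intersection of $Z$ with $2r-1$
general very ample divisors is a smooth projective variety,
\begin{equation}\label{W}
W\subset U \ ,\qquad \dim W=q+1 \ .
\end{equation}

\section{Two vanishing results}\label{2}

\subsection{Partial connections}
Let $G$ be a subbundle of $T_U$, with annihilator $G^\perp\subset\Omega^1_U$.
We denote by $B^j_G$ the image of $H^j(U,\bigwedge^jG^\perp)$ in
$H^j(U,\Omega^j_U)$. Clearly,
\begin{equation}\label{ring}
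B^i_G\,B^j_G\subset B^{i+j}_G \ ,\qquad
B^j_G=0\ \text{ for } j>\rk G^\perp \ .
\end{equation}
A {\it $G$-connection} on a bundle is a holomorphic covariant derivative
defined in the directions of $G$ only. We shall use Bott's argument \cite{Bt}
in the following form.

\begin{lemma}\label{bott}
Let $E$ be a vector bundle on $U$, and let $a\in\CC$. Assume that to each
local volume element $\mu$ of $X$ there corresponds a local $G$-connection
$\nabla^\mu$ on $E$, in such a way that
\begin{equation}\label{twist}
\nabla^{u\mu}_Y=\nabla^\mu_Y-a\,Y(\log u) \ .
\end{equation}
Then $\tr\big((\at(E)+a\ell\,{\rm id})^j\big)\in B^j_G$, for all $j\geq 1$.
\end{lemma}

\noindent{\it Proof.}
The image of $\at(E)$ in $H^1(U,G^*\otimes\End E)$ is represented by the
differences of any family of local $G$-connections. The local connections on
$K_X$ for which $\mu$ is parallel satisfy \eqref{twist} with $a=1$, and
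$\at(K_X)=-\ell$. So $\at(E)+a\ell\,{\rm id}$ has image zero, and it comes from
$H^1(U,G^\perp\otimes\End E)$. It remains to take powers and traces. \qed

\medskip

Since the ideal of $U$ is preserved by hamiltonian vector fields, the bracket
\eqref{koszul} descends to $\Omega^1_X|_U$. For a section $\alpha$ of this
bundle, the operator $[\alpha,\,.\,]$ preserves $\mathcal K$, and its
restriction to $\mathcal K$ depends $\mathcal O_U$-linearly on $\alpha$. Both
this operator and the Lie derivative $\mathcal L_{v_\mu}$ are derivations of
the bracket of $\mathcal K$. In a local trivialization of $P$, each is
therefore the sum of a vector field and a function with values in the
derivations of $\g$. Consequently they act on every bundle
$\mathcal K(\mathfrak m)$.

\begin{proposition}\label{traceless}
Let $\mathfrak m$ be a quotient of characteristic ideals of $\g$ on which every
element of $\g$ acts with trace zero. Then
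$c_1(\mathcal K(\mathfrak m))^{q+1}=0$. In particular,
$\det\mathcal K(\mathfrak m)^*$ is not ample on $W$.
\end{proposition}

\noindent{\it Proof.}
The operator induced by $[\alpha,\,.\,]$ on $\det\mathcal K(\mathfrak m)$
vanishes when $\alpha$ is a section of $\mathcal K$. By \eqref{seq}, these
operators define an $F$-connection. Lemma \ref{bott}, with $a=0$, gives
$c_1(\mathcal K(\mathfrak m))\in B^1_F$, and we conclude by \eqref{ring} and
\eqref{W}. \qed

\medskip

The bundle $F$ is symplectic, so $\det\mathcal K^*\simeq K_X^{-1}|_U$. Taking
$\mathfrak m=\g$, we recover the obstruction of \cite[Lemma 16]{GP} in the
following form.

\begin{corollary}\label{nonuni}
The algebra $\g$ is not unimodular.
\end{corollary}

By Lemma \ref{character} and \eqref{change}, the modular vector fields then
define a nowhere vanishing section of $N$. So $q\ge1$, and
$G=F\oplus\mathcal O_Uv_\mu$ is a subbundle of $T_U$ of corank $q-1$, which is
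independent of $\mu$. From now on, $G$ denotes this subbundle.

\begin{proposition}\label{scalar}
Let $\mathfrak m$ be a quotient of characteristic ideals on which each
$\xi\in\g$ acts as the scalar $a\chi(\xi)$, where $a\in\CC$ is fixed. Then
$\mathcal K(\mathfrak m)$ has local $G$-connections satisfying \eqref{twist}.
\end{proposition}

\noindent{\it Proof.}
For $Y=\pi^\sharp\alpha+fv_\mu$, we set
$$
\nabla^\mu_Ys=[\alpha,s]-a\,\alpha(v_\mu)\,s+f\,\mathcal L_{v_\mu}s \ .
$$
The field $Y$ determines $f$, and it determines $\alpha$ up to a section of
$\mathcal K$. By Lemma \ref{character}, the first two terms cancel for such a
section. So $\nabla^\mu$ is a well-defined $G$-connection.

Let $\theta=\d\log u$. By \eqref{change},
$Y=\pi^\sharp(\alpha+f\theta)+fv_{u\mu}$. Since $\theta$ is closed,
$\mathcal L_{\pi^\sharp\theta}=[\theta,\,.\,]$, whence
$$
[\alpha+f\theta,s]+f\,\mathcal L_{v_{u\mu}}s
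=[\alpha,s]+f\,\mathcal L_{v_\mu}s \ .
$$
By the skew-symmetry of $\pi$,
$$
(\alpha+f\theta)(v_{u\mu})
=\alpha(v_\mu)+f\theta(v_\mu)+\theta(\pi^\sharp\alpha)
=\alpha(v_\mu)+\theta(Y) \ ,
$$
and \eqref{twist} follows. \qed

\subsection{Transverse volume forms}

\begin{proposition}\label{hodge}
If $U'\to U$ is a connected, finite, \'etale covering, then the pull-back of
$\det N^*$ to $U'$ has no nonzero algebraic section. In particular, $q\ge2$.
\end{proposition}

\noindent{\it Proof.}
We pull all objects back to $U'$. A section $\eta$ of $\det N^*$ is a $q$-form
whose product with every section of $N^*$ vanishes. If $\omega$ is the
symplectic form along the leaves, then $\eta\wedge\omega$ is therefore a
well-defined $(q+2)$-form, independent of the local extensions of $\omega$ used
to compute it. Since the interior product of $\eta$ with a vector in $F$
vanishes,
$$
i_{\pi^\sharp\alpha}(\eta\wedge\omega)=\pm\,\eta\wedge\alpha \ ,
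$$
for every $1$-form $\alpha$, with a sign which is independent of $\alpha$.

Choose local volume elements $\mu_i$ on an open covering of $X$, with
$\mu_j=u_{ij}\mu_i$. The fields $v_{\mu_i}$ are tangent to $U$, so we can
define $(q+1)$-forms $\beta_i=i_{v_{\mu_i}}(\eta\wedge\omega)$. By
\eqref{change},
$$
\beta_i-\beta_j=\pm\,\eta\wedge\d\log u_{ij} \ .
$$
Thus $\eta\wedge\ell=0$ in $H^1(U',\Omega^{q+1})$.

The inverse image $W'$ of $W$ is smooth and projective of dimension $q+1$, and
$\ell$ is ample on it. By the hard Lefschetz theorem, the product with $\ell$
is injective on $H^0(W',\Omega^q)$. So the form induced by $\eta$ on $W'$
vanishes. But if $\eta\ne0$, then, for general $W$, there is a point of $W'$ at
which $\eta$ is nonzero and $T_{W'}\to N$ is surjective, and the induced form
is nonzero at that point. Therefore $\eta=0$.

If $q$ were equal to $1$, the modular vector fields would trivialize $N$, which
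we have just excluded. \qed

\begin{corollary}\label{derivation}
Some derivation of $\g$ induces an endomorphism of $\g/[\g,\g]$ which is not
nilpotent.
\end{corollary}

\noindent{\it Proof.}
Otherwise the identity component $A$ of $\Aut(\g)$ acts on $\g/[\g,\g]$
through a unipotent group, and the same holds on $\bigwedge^q(\g/[\g,\g])$. Let
$U'$ be a connected component of $P/A$. It is a finite \'etale covering of
$U$, over which the structure group of $P$ reduces to $A$. The pull-back of
$\bigwedge^q\mathcal K(\g/[\g,\g])$ thus has a filtration,
$0=E_0\subset E_1\subset\cdots$, with $E_i/E_{i-1}\simeq\mathcal O_{U'}$. By
\eqref{surj}, it maps onto the pull-back of $\det N^*$. The first $E_i$ whose
image is nonzero gives a nonzero section, contrary to Proposition
\ref{hodge}. \qed

\section{Degeneracy loci in projective space}\label{3}

We shall repeatedly use the fact that the tangent bundle of $\PP^n$ is ample.
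If $X=\PP^n$, it follows that the dual of every nonzero subbundle of
$\mathcal K|_W$ is ample, and hence that the determinant of this dual is ample
\cite[Section 6.1]{La}.

\subsection{Tame isotropy algebras}

\begin{definition}\label{tame}
A finite-dimensional Lie algebra $\g$ is {\rm tame} if it satisfies at least
one of the following conditions, and {\rm wild} otherwise.
\begin{itemize}
\item[(i)] There is a nonzero characteristic ideal on which every element of
$\g$ acts with trace zero.
\item[(ii)] Every derivation of $\g$ acts nilpotently on $\g/[\g,\g]$.
\end{itemize}
\end{definition}

Condition (i) holds if $\g$ is nonzero and unimodular, or if it has a nonzero
center. Condition (ii) holds if all derivations are inner.

\begin{lemma}\label{cartan}
If a Cartan subalgebra $\h$ of $\g$ acts semisimply on $\g$, then $\g$ is tame.
\end{lemma}

\noindent{\it Proof.}
We can assume that the center of $\g$ vanishes. The algebra $\h$ is abelian,
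$\g=\h\oplus\bigoplus_{\lambda\ne0}\g_\lambda$, and the roots $\lambda$ span
$\h^*$. Let $\delta$ be a derivation. Since $0$ is not a weight of $\g/\h$, we
have $H^1(\h,\g/\h)=0$. After subtracting an inner derivation, we can thus
assume that $\delta(\h)\subset\h$. For $h\in\h$ and $0\neq e\in\g_\lambda$, the
component in $\g_\lambda$ of the relation
$$
\lambda(h)\,\delta e=[\delta h,e]+[h,\delta e]
$$
gives $\lambda(\delta h)=0$. Therefore $\delta(\h)=0$. Since $\h$ maps onto
$\g/[\g,\g]$, condition (ii) holds. \qed

\begin{theorem}\label{main}
Let $\pi$ be a Poisson structure on $\PP^n$, and let $0\le2k<n$. Assume that,
for each $r>k$, the set of points of rank $2r$ whose isotropy algebra is wild
contains no locally closed subvariety of dimension $2r+2$. Then
$$
\dim D_{2k}\ge2k+1 \ .
$$
In particular, Bondal's conjecture holds for $\pi$ if its isotropy algebras are
tame, for instance if their Cartan subalgebras act semisimply.
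\end{theorem}

\noindent{\it Proof.}
Assume \eqref{fail}, and let $U$ and $\g$ be as in Section \ref{minimal}. If
$\mathfrak a$ is a nonzero characteristic ideal of $\g$, then
$\mathcal K(\mathfrak a)$ is a subbundle of $\mathcal K$, so
$\det\mathcal K(\mathfrak a)^*$ is ample on $W$. By Proposition
\ref{traceless}, condition (i) fails. By Corollary \ref{derivation}, condition
(ii) fails. Thus $\g$ is wild. By Proposition \ref{hodge},
$\dim U=2r+q\ge2r+2$, which contradicts the hypothesis. \qed

\medskip

\noindent{\it Remark.}
Corollaries \ref{nonuni} and \ref{derivation} hold on every Fano manifold. The
conjecture is therefore true for any Fano Poisson manifold each of whose
isotropy algebras is unimodular or satisfies (ii).

\medskip

\noindent{\sc Example.}
Let $R\ne\CC$ be a finite-dimensional, graded, commutative algebra, with
$R_0=\CC$. The Lie algebra $\mathfrak{aff}(R)=R\ltimes R$ has the bracket
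$[(a,b),(a',b')]=(0,ab'-a'b)$. Every nonzero ideal meets the second summand,
so $(1,0)$ has positive trace on it. The grading gives a derivation which
violates (ii). Thus $\mathfrak{aff}(R)$ is wild.

\subsection{The three highest loci}
We shall use Le Potier's vanishing theorem \cite[Theorem 7.3.5]{La} in its dual
form: if $E$ is an ample bundle of rank $e$ on a projective manifold $W$, then
$H^i(W,E^*)=0$ for $i\le\dim W-e$.

\begin{theorem}\label{three}
For every Poisson structure on $\PP^n$, and every $k\geq 0$ such that
$0<n-2k\le6$, we have $\dim D_{2k}\ge2k+1$.
\end{theorem}

\noindent{\it Proof.}
Assume \eqref{fail}. The proof of Theorem \ref{main} shows that $\g$ is wild,
so its center vanishes. Let $\mathfrak d=[\g,\g]$. We have
$\dim\g=n-2r\le4$ and, by \eqref{surj}, $\dim\g/\mathfrak d\ge q\ge2$. Hence
$\dim\mathfrak d\le2$. It follows that $\g$ is solvable, and that
$\mathfrak d$, being nilpotent, is abelian.

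Let $\g=\h\oplus\mathfrak e$ be the Fitting decomposition with respect to a
Cartan subalgebra $\h$. Then $\mathfrak e\subset\mathfrak d$, so $\dim\h\ge2$.
The action of $\h$ on $\mathfrak e$ is faithful, because a nonzero kernel would
meet the center of the nilpotent algebra $\h$, and thus contain a nonzero
central element of $\g$. This forces $\dim\mathfrak e=2$. Therefore
$\mathfrak e=\mathfrak d$, the algebra $\h$ is abelian of dimension $2$,
$q=2$, and \eqref{surj} is an isomorphism.

The subalgebras complementary to $\mathfrak d$ are the graphs of the cocycles
$\h\to\mathfrak d$. Since $0$ is not a weight of $\mathfrak d$, both
$H^0(\h,\mathfrak d)$ and $H^1(\h,\mathfrak d)$ vanish. So the additive group
$\mathfrak d$ acts simply transitively on these subalgebras, by the
automorphisms $1+\ad e$. This action is compatible with $\Aut(\g)$. Hence the
complementary subalgebras in the fibres of $\mathcal K$ form a torsor under
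the vector bundle $\mathcal K(\mathfrak d)$.

Now $\dim W=3$, and $\mathcal K(\mathfrak d)^*$ is ample of rank $2$ on $W$. By
Le Potier's theorem, $H^1(W,\mathcal K(\mathfrak d))=0$, and the torsor has a
section over $W$. Thus $\mathcal K(\g/\mathfrak d)|_W$ is isomorphic to a
subbundle of $\mathcal K|_W$, and $\det\mathcal K(\g/\mathfrak d)^*$ is ample on
$W$. Since $\g$ acts trivially on $\g/\mathfrak d$, this contradicts
Proposition \ref{traceless}. \qed

\subsection{The third Chern character}
Assume that a Lie algebra is not unimodular and that $\ker\chi$ is nilpotent.
The eigenvalues of $\ad\xi$, for an element $\xi$ such that $\chi(\xi)=1$, do
not depend on the choice of $\xi$. We call them the {\it weights},
$a_1,\dots,a_m$, of the algebra, where $m$ is its dimension. Their sum is $1$.

\begin{theorem}\label{cubic}
Let $\pi$ be a Poisson structure on $\PP^n$. Assume that, for every wild
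isotropy algebra, $\ker\chi$ is nilpotent and
\begin{equation}\label{nonres}
\sum_i a_i^3\ne\frac1{(n+1)^2} \ .
\end{equation}
Then $\dim D_{2k}\ge2k$, for $0\le2k<n$. Condition \eqref{nonres} holds
whenever the weights are real and nonnegative.
\end{theorem}

The hypothesis is satisfied, in particular, by the algebras
$\mathfrak{aff}(R)$ of the example, whose weights are $0$ and $1/\dim R$.

\medskip

\noindent{\it Proof.}
If the weights are nonnegative, then $\sum a_i^3\ge1/m^2\ge1/n^2$, by
convexity. This proves the last assertion.

Assume that $\dim D_{2k}\le2k-1$. Then \eqref{fail} holds, and $\g$ is wild.
Let $\mathfrak n=\ker\chi$. The algebra $\mathfrak n$ acts trivially on
$\g/\mathfrak n$ and on the quotients of its own lower central series. On each
of these spaces, the operator $\ad\xi$, where $\chi(\xi)=1$, is therefore
independent of $\xi$, and it commutes with $\Aut(\g)$. Using the kernels of the
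operators $(\ad\xi-a)^j$, we can refine this series into a filtration of $\g$
by characteristic ideals, on each of whose quotients $\g$ acts by the scalars
$a\chi$, for some weight $a$.

Set $p_3(E)=\tr(\at(E)^3)$. This class is additive in exact sequences, and
$p_3(E^*)=-p_3(E)$. Since $F\simeq F^*$, we have $p_3(F)=0$. From \eqref{seq}
and the Euler sequence, we obtain
$$
p_3(\mathcal K)=p_3(\Omega^1_{\PP^n})=-\frac{\ell^3}{(n+1)^2} \ .
$$
On the other hand, let $\mathfrak m$ be a quotient of the filtration, of weight
$a$. We write $\at(\mathcal K(\mathfrak m))=y-a\ell\,{\rm id}$. By Proposition
\ref{scalar} and Lemma \ref{bott}, $\tr(y^j)\in B^j_G$. Expanding the cube and
summing over the filtration, we find that
$$
p_3(\mathcal K)+\Big(\sum_i a_i^3\Big)\ell^3
\in\ell^2B_G^1+\ell B_G^2+B_G^3 \ .
$$
In view of \eqref{nonres}, $\ell^3$ belongs to $\ell^2B_G^1+\ell B_G^2+B_G^3$.
By induction on $j\geq 1$, using \eqref{ring},
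$$
\ell^{j+2}\in\ell^2B_G^j+\ell B_G^{j+1}+B_G^{j+2} \ .
$$
Since $G^\perp$ has rank $q-1$, we conclude that $\ell^{q+2}=0$ on $U$.

But here $\dim(Z\setminus U)\le2r-3$. The intersection of $Z$ with $2r-2$
general very ample divisors is a projective submanifold of $U$ of dimension
$q+2$, on which $\ell^{q+2}\ne0$. This is a contradiction. \qed

\section{Counterexamples in positive characteristic}\label{4}

In this section, $K$ is an algebraically closed field of characteristic $p>0$.
A Poisson structure is an alternating bivector whose bracket satisfies the
Jacobi identity. (See \cite{FMST} for Bott's theorem and for foliations with
small singular sets in this setting.)

\subsection{A family of Poisson structures}
Let $T$ be a vector space of even dimension $g$, with linear coordinates
$y_1,\dots,y_g$, and let
$$
R=R_T=K[y_1,\dots,y_g]/(y_1^p,\dots,y_g^p) \ .
$$
This is a graded local algebra, independent of the choice of coordinates. Each
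$t\in T$ defines a derivation $\partial_t$ of $R$. Each subspace $S\subset T$
defines a surjective restriction map, $R\to R_S$, which we write
$b\mapsto b|_S$.

We call $b\in R$ {\it odd} if it is a sum of terms of odd degree. For such an
element, the tensor
$$
\beta(b)=b(y\otimes1-1\otimes y)\in R\otimes R
$$
is skew-symmetric. It contains no term $y^I\otimes y^I$, since these have even
total degree. So it is alternating, even when $p=2$, and we regard it as an
element of $\bigwedge^2R$. It is annihilated by each
$\partial_t\otimes1+1\otimes\partial_t$.

Let $\PP(R)$ be the space of lines in $R$. An endomorphism $A$ of $R$ defines a
vector field on $\PP(R)$, whose value at $[u]$ is the class of $Au$ in the
tangent space $R/Ku$. Letting $R$ act on itself by multiplication, we obtain
from $\beta(b)$ a bivector $\pi_1$ on $\PP(R)$. Letting $T$ act by the
$\partial_t$, we obtain from a fixed nondegenerate element of $\bigwedge^2T$ a
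bivector $\pi_2$. We set
$$
\pi_b=\pi_1+\pi_2 \ .
$$

\begin{lemma}
The bivector $\pi_b$ is a Poisson structure.
\end{lemma}

\noindent{\it Proof.}
Each of $\pi_1$ and $\pi_2$ has constant coefficients in terms of commuting
vector fields, and is therefore Poisson. The jacobiator of the sum thus reduces
to the Schouten bracket $[\pi_1,\pi_2]$. The commutator of $\partial_t$ with
the multiplication by $a$ is the multiplication by $\partial_ta$. Since
$\beta(b)$ is invariant, the vector fields from which $\pi_2$ is formed
preserve $\pi_1$. So this bracket vanishes. \qed

\subsection{A lower bound for the rank}

\begin{lemma}\label{rank}
Let $u\in R$ be nonzero, and let $T_u=\{t\in T\mid\partial_tu\in Ru\}$. For
every subspace $S\subset T_u$, the rank of $\pi_b$ at $[u]$ is at least
$$
\max\big(\,g-2\dim T_u \ ,\ \rk\beta(b|_S)-2-g\,\big) \ .
$$
\end{lemma}

\noindent{\it Proof.}
The projection $R/Ku\to R/Ru$ annihilates the value of $\pi_1$. It maps that
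of $\pi_2$ to the image of a nondegenerate bivector under
$T\to T/T_u\hookrightarrow R/Ru$. This gives the first bound.

Let $J$ be the annihilator of $u$, which is a proper ideal of $R$. For $a\in J$
and $t\in S$,
$$
0=\partial_t(au)=(\partial_ta)u+a\,\partial_tu=(\partial_ta)u \ ,
$$
so $\partial_tJ\subset J$. The image of $J$ in $R_S$ thus lies in the maximal
ideal, and is stable under all partial derivatives. Every nonzero element of
$R_S$ has an iterated derivative with nonzero constant term, because all
exponents are less than $p$. The image of $J$ is therefore zero, and we have a
surjection,
$$
Ru/Ku\simeq R/(J+K)\to R_S/K \ .
$$
The value of $\pi_1$ lies in $\bigwedge^2(Ru/Ku)$, and this surjection maps it
to the class of $\beta(b|_S)$. Its rank is thus at least $\rk\beta(b|_S)-2$.
Since $\pi_2$ has rank at most $g$, the second bound follows. \qed

\begin{lemma}\label{degree}
If an odd element $c\in R_S$ has leading monomial $y^I$, for a monomial order
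compatible with the degree, then
$$
\rk\beta(c)\ge\prod_i(I_i+1)\ge2^{\deg c/(p-1)} \ .
$$
\end{lemma}

\noindent{\it Proof.}
Taylor's formula, which is valid for exponents less than $p$, gives
$\beta(c)=\sum_M\partial^Mc\otimes(-y)^M/M!$. So the rank of $\beta(c)$ is the
dimension of the span of the derivatives $\partial^Mc$. Those for which
$M_i\le I_i$ for all $i$ have distinct leading monomials, $y^{I-M}$, and are
linearly independent. Moreover, at least $\deg c/(p-1)$ of the exponents $I_i$
are nonzero. \qed

\begin{theorem}\label{charp}
For every algebraically closed field $K$ of positive characteristic and every
$k\ge0$, there is a Poisson structure on a projective space over $K$ whose rank
is greater than $2k$ at every point.
\end{theorem}

\noindent{\it Proof.}
Choose $j\geq 7$ so large that, with $g=2j+2k$,
$$
\binom j3>j(g-j) \ ,\qquad 2^{(j-4)/(p-1)}>g+2k+2 \ .
$$
Let $S\subset T$ have dimension $j$. The square-free monomials of $R_S$ of
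degree $j-3$ or $j-4$, whichever is odd, number at least $\binom j3$. Hence the
odd elements $b$ such that $b|_S$ has no term of degree at least $j-4$ form a
subspace of codimension at least $\binom j3$ in the space of odd elements. The
Grassmannian of the subspaces $S$ has dimension $j(g-j)$, which is smaller. So
there is an odd $b$ such that $\deg b|_S\ge j-4$, for every $S$ of dimension
$j$.

We apply Lemma \ref{rank} to $\pi_b$ at a point $[u]$. If $\dim T_u<j$, the
rank is greater than $g-2j=2k$. Otherwise $T_u$ contains a subspace $S$ of
dimension $j$ and, by Lemma \ref{degree}, the rank is at least
$2^{(j-4)/(p-1)}-2-g>2k$. \qed

\medskip

\noindent{\sc Example.}
Let $p\ge11$, $g=2$ and $b=y_1^5+y_2^7$. The restriction of $b$ to any line $S$
has degree at least $5$, so $\rk\beta(b|_S)\ge6$. By Lemma \ref{rank}, the
Poisson structure $\pi_b$ on $\PP^{p^2-1}$ vanishes nowhere.

\subsection{Conclusion}\label{concl}
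Theorem \ref{charp} shows that Bondal's bound, and even the nonemptiness of
$D_{2k}$, cannot be deduced from the Jacobi identity by an argument that is
independent of the characteristic.

Over $\CC$, a counterexample on $\PP^n$ would have $n-2k\ge7$. It would contain
a Poisson submanifold $U$ of constant rank $2r>2k$ and of dimension at least
$2r+2$, with a boundary of dimension at most $2k$, along which the isotropy
algebra is a fixed wild algebra. The symplectic foliation of $U$ would have no
nonzero algebraic transverse volume form, even on a finite \'etale covering.
We have not been able to exclude such a submanifold in general.

\begin{thebibliography}{99}

\bibitem{At} Atiyah, M. F., Complex analytic connections in fibre bundles,
{\sl Trans. Amer. Math. Soc.} {\bf 85} (1957), 181--207.

\bibitem{Az} Aza, D. M., A note on Bondal's conjecture, preprint
arXiv:2604.07217.

\bibitem{Be} Beauville, A., Holomorphic symplectic geometry: a problem list,
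{\sl Complex and Differential Geometry}, Springer Proc. Math. {\bf 8} (2011),
49--63.

\bibitem{Bo} Bondal, A. I., Non-commutative deformations and Poisson brackets
on projective spaces, preprint, Max-Planck-Institut f\"ur Mathematik (1993).

\bibitem{Bt} Bott, R., On a topological obstruction to integrability,
{\sl Proc. Sympos. Pure Math.} {\bf 16} (1970), 127--131.

\bibitem{BZ} Brylinski, J.-L., Zuckerman, G., The outer derivation of a complex
Poisson manifold, {\sl J. reine angew. Math.} {\bf 506} (1999), 181--189.

\bibitem{DPPT} Druel, S., Pereira, J. V., Pym, B., Touzet, F., Bondal's
conjecture in dimension five, preprint arXiv:2606.03424.

\bibitem{FMST} Fassarella, T., Mendson, W., dos Santos, J. P., Touzet, F.,
Foliations with small singular set in arbitrary characteristic, preprint
arXiv:2607.18571.

\bibitem{GP} Gualtieri, M., Pym, B., Poisson modules and degeneracy loci,
{\sl Proc. London Math. Soc.} {\bf 107} (2013), 627--654.

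\bibitem{KSM} Kosmann-Schwarzbach, Y., Monterde, J., Divergence operators and
odd Poisson brackets, {\sl Ann. Inst. Fourier} {\bf 52} (2002), 419--456.

\bibitem{La} Lazarsfeld, R., {\sl Positivity in Algebraic Geometry II},
Springer-Verlag (2004).

\bibitem{Po} Polishchuk, A., Algebraic geometry of Poisson brackets,
{\sl J. Math. Sci.} {\bf 84} (1997), 1413--1444.

\bibitem{We} Weinstein, A., The modular automorphism group of a Poisson
manifold, {\sl J. Geom. Phys.} {\bf 23} (1997), 379--394.

\end{thebibliography}
\end{document}
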